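# Exact Quantum Simulation of Tautomeric States on the Minimum Number of Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranking the tautomers of a drug-like molecule calls for accurate differences between ground state energies. Shee *et al.* estimated these differences for acetone and Edaravone with a variational quantum eigensolver, in an active space of four electrons and six orbitals. For Edaravone they reached errors of about 1 kcal/mol with eight qubits and 80 CNOT gates. In this paper we prove that seven qubits and 50 CNOT gates suffice with no ansatz error, for the lowest singlet of every molecule in an active space of this size. We then make the encoding scalable. For $N$ electrons in $M$ orbitals, a sector of fixed total spin and dimension $D$ is stored on exactly $n=\lceil\log_2D\rceil$ qubits. Every spin-adapted excitation is implemented exactly with $O(MN^2n\log n)$ gates and no ancilla, and the energy is measured in $O(M^2)$ settings. Earlier encodings with the minimum qubit count had exponential cost, and those with polynomial cost needed extra qubits. All results are analytical.

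## I. Introduction

Tautomers are isomers that interconvert readily, most often through the migration of a proton. The migration can turn a hydrogen bond donor into an acceptor, so the dominant form affects how a drug binds to its target. Since many marketed drugs have several tautomers [1], ranking them by energy is a routine need in drug design.

Shee *et al.* [2] proposed a hybrid workflow for this task. They select an active space, label its configurations in binary by the qubit-efficient encoding (QEE) [3], and run the variational quantum eigensolver (VQE) [4] with a hardware-efficient ansatz. For Edaravone, eight qubits and 80 CNOT gates gave errors of 0.730, 1.006 and 1.168 kcal/mol for the keto, enol and amine forms. Two difficulties remain. The ansatz is not known to contain the ground state, and the cost of QEE grows exponentially with the active space.

General state preparation circuits [5–7] contain every ground state. However, the best count known to us for seven qubits is 93 CNOT gates [7], which exceeds the budget of Ref. [2]. As for the encoding, Refs. [3, 8, 9] reach the minimum qubit count for a fixed particle number, but at exponential cost. Kirby *et al.* [10] and Carolan and Schaeffer [11] obtain polynomial cost by adding qubits. The most compact encoding of Ref. [11] adds $O(\log(M/N))$ qubits, which is $O(1)$ at constant filling, and it does not use total spin. Spin-adapted quantum algorithms [12–14] store the coupling steps or the intermediate spins separately, so their registers are larger than the dimension requires.

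In this work, we address both difficulties. We first give a fixed circuit that prepares every real vector of dimension $D$ with about $D/2$ CNOT gates. Together with spin adaptation and orbital rotations, it yields an exact ansatz on seven qubits with 50 CNOT gates for the systems of Ref. [2]. We then construct exact polynomial-size circuits for active spaces of any size, on the minimum number of qubits and without any ancilla. To the best of our knowledge, this was not previously possible even for particle number alone.

## II. Results

Circuits in this paper consist of CNOT gates between any two qubits and arbitrary single-qubit gates. Qubit counts include all workspace. The *layout* of a circuit is its sequence of CNOT positions, with the single-qubit gates left as parameters.

In the following, we first describe the two tautomeric systems and count their configurations. Next, we present the workflow and the two theorems on which it rests. Lastly, we compare the resources with those of earlier methods. Complete proofs are in the appendices.

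### Overview of Systems

**Acetone.** Acetone and its enol form, propen-2-ol, have 32 electrons in 26 orbitals in the STO-3G basis set. Reference [2] keeps four electrons in six orbitals, written (4e, 6o). Exact diagonalization in that space places the enol form 23.773 kcal/mol above the keto form [2].

**Edaravone.** The keto, enol and amine forms of Edaravone have 92 electrons in 75 orbitals, and Ref. [2] again uses a (4e, 6o) space. The choice matters for this molecule. The coupled cluster (CCSD) enol energies reported there, relative to the keto form, are 9.197 kcal/mol for (4e, 6o), $-12.874$ kcal/mol for (8e, 8o), and 13.726 kcal/mol for the full space. A method that extends to large active spaces is therefore needed.

For $N$ electrons in $M$ real orbitals, the Hamiltonian is

$$
H=h_0+\sum_{pq}t_{pq}E_{pq}+\frac12\sum_{pqrs}(pq|rs)\,E_{pq}E_{rs},
\qquad E_{pq}=\sum_{\tau=\uparrow,\downarrow}a^\dagger_{p\tau}a_{q\tau}. \tag{1}
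$$

Here $(pq|rs)$ are the two-electron integrals, and the real symmetric matrix $t$ collects the one-electron terms. The sector with total spin $S$ and $S_z=S$ has an orthonormal basis of configuration state functions (CSFs), in which every $E_{pq}$ is a real matrix. Its dimension is [15]

$$
D=\frac{2S+1}{M+1}\binom{M+1}{N/2-S}\binom{M+1}{N/2+S+1}. \tag{2}
$$

Any isometric encoding of the sector needs at least $n=\lceil\log_2D\rceil$ qubits. This is the sense in which we use the word *minimum*.

As in Ref. [2], the target for each tautomer is the lowest singlet. The (4e, 6o) space has 225 determinants with $S_z=0$, which occupy eight qubits, but only 105 singlet CSFs. Table I lists further cases.

| Active space | Jordan–Wigner | QEE of $S_z=0$ determinants | Singlet CSFs |
|---|---|---|---|
| (4e, 6o) | 12 | 8 | 7 |
| (6e, 7o) | 14 | 11 | 9 |
| (8e, 8o) | 16 | 13 | 11 |
| Acetone, (32e, 26o) | 52 | 45 | 42 |
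| Edaravone, (92e, 75o) | 150 | 138 | 134 |

*Table I. Qubit counts, evaluated from $2M$, $\binom{M}{N/2}^2$ and Eq. (2).*

### Workflow

The workflow involves (1) geometry optimization and active space selection as in Ref. [2], (2) binary labeling of the CSFs, (3) variational minimization of the energy of each tautomer, and (4) comparison of the minima. Step (3) takes different forms for small and large active spaces.

**Spin-adapted encoding.** Let $\mathcal E$ send the $D$ CSFs to the basis states $|0\rangle,\dots,|D-1\rangle$ of $n$ qubits, in an order specified below. The qubit Hamiltonian is

$$
H_{\rm q}=\mathcal EH\mathcal E^\dagger+E_{\rm ref}\,(1-\mathcal E\mathcal E^\dagger), \tag{3}
$$

where $E_{\rm ref}$ is the energy of any one CSF. The lowest eigenvalue of $H_{\rm q}$ is then the lowest energy in the sector, and it has a real eigenvector supported on the first $D$ basis states. For a small active space, $H_{\rm q}$ is expanded in Pauli strings and measured as in Ref. [2].

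**Variational circuits for small active spaces.** Circuits built from multiplexed $R_y$ rotations spend about one CNOT gate per real amplitude. We halve this cost by grouping four real amplitudes into a multiple of an $SU(2)$ matrix. One CNOT gate per group then removes two parameters.

**Proposition 1.** *Let $n=\lceil\log_2D\rceil\ge3$. There is one $n$-qubit layout with*

$$
C(D)=n-2+\sum_{i=2}^{n-1}\Big\lceil \frac D{2^i}\Big\rceil<\frac D2+2n \tag{4}
$$

*CNOT gates that prepares every real unit vector supported on the first $D$ basis states. One further CNOT gate can be omitted if a term of the sum equals 3.*

The proof, in Appendix A, gives the gates explicitly. The dimension can be lowered further by rotating the active orbitals among themselves. Such a rotation is a classical transformation of the integrals in Eq. (1), and it leaves the spectrum unchanged.

**Proposition 2.** *There is a fixed set of 15 singlet CSFs of the (4e, 6o) space with the following property. For every real singlet state, some orbital rotation in $SO(6)$ makes all 15 coefficients vanish.*

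The set is listed in Appendix B. We give these CSFs the labels $90,\dots,104$.

**Theorem 1.** *There are two seven-qubit layouts, with 59 and 50 CNOT gates, such that the following holds for every Hamiltonian (1) with $N=4$ and $M=6$.*

1. *The minimum of $\langle H_{\rm q}\rangle$ over the parameters of the first layout is the exact lowest singlet energy.*
2. *The minimum over the parameters of the second layout and over orbital rotations is the same exact energy.*

*Proof.* No trial state has a lower energy, by Eq. (3). For $D=105$, Eq. (4) gives $5+27+14+7+4+2=59$, and this layout prepares the ground state. By Proposition 2, the ground state in suitably rotated orbitals is supported on the first 90 basis states. For $D=90$, Eq. (4) gives $5+23+12+6+3+2=51$. One term equals 3, so 50 gates suffice. ∎

**Variational circuits for large active spaces.** When $D$ is large, neither the Pauli expansion nor a circuit with $D/2$ gates is affordable. We then need circuits for individual excitations, acting directly on the binary label.

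Each CSF is a path in the Shavitt graph, and we label it by its lexical index, as is standard in configuration interaction [16]. A *spin-free gate on $k$ orbitals* is a unitary built from the creation and annihilation operators of those orbitals that commutes with particle number and with all components of the total spin. Examples with $k\le4$ are the coupled cluster factor $\exp[\theta(E_{pr}E_{qs}-E_{sq}E_{rp})]$ and the Trotter factor $\exp[-i\theta(E_{pr}E_{qs}+E_{sq}E_{rp})]$.

**Theorem 2.** *Fix $k$. Encode any sector $(M,N,S)$ by the lexical index on $n=\lceil\log_2D\rceil$ qubits, and put $w=(N+1)^2$. The following hold exactly and without ancillas.*

1. *Every spin-free gate on $k$ orbitals, adjacent or not, has a circuit with $O(Mwn\log n)$ gates.*
2. *Every orbital rotation in $SO(M)$ has a circuit with $O(M^2wn\log n)$ gates.*
3. *The energy of an encoded state is a sum of at most $1+M(M+1)/2$ expectation values. Each is measured by one circuit of type 2, a computational basis readout, and polynomial-time classical decoding.*

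*The circuits act as the identity on unused labels and can be constructed in polynomial time. Statements 1 and 2 also hold for $N$ spinless fermions in $M$ modes, with number-conserving gates, $D=\binom MN$ and $w=N+1$.*

The proof is in Appendices C and D. It moves through the orbitals while rearranging intervals of labels, an idea that we take from Ref. [11] and that is related to reversible enumerative coding [17].

The new difficulty is that the register may be almost full, leaving no workspace. We divide the CSFs into at most eight batches, each filling at most a quarter of the register. While one batch is processed, the labels of the others serve as padding. These other labels are permuted, but every operation that changes amplitudes is confined to the current batch, so they are all restored at the end.

### Resource Estimates

Table II compares the (4e, 6o) circuits. Relative to Ref. [2], Theorem 1 removes one qubit and 30 CNOT gates, and it eliminates the ansatz error. The differences between the variational minima are therefore the exact singlet energy gaps of the active space.

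| Method | Qubits | CNOT gates | Ansatz error (kcal/mol) |
|---|---|---|---|
| Hardware-efficient VQE for Edaravone [2] | 8 | 80 | 0.730–1.168, including optimization error |
| Singlet CSFs with general state preparation [7] | 7 | 93 | 0 |
| Theorem 1, fixed orbitals | 7 | 59 | 0 |
| Theorem 1, optimized orbitals | 7 | 50 | 0 |

*Table II. Resources for the (4e, 6o) space. The circuit of Ref. [7] also prepares complex vectors, which are not needed here.*

A layout with $c$ CNOT gates reaches at most a $(2n+4c)$-dimensional family of states [6]. Preparing all real vectors thus requires $c\ge(D-1-2n)/4$, which gives $c\ge23$ for $D=105$. Equation (4) is asymptotically within a factor of two of this bound.

Table III compares the encodings. Theorem 2 removes all extra qubits from the most compact encoding of Ref. [11], at the price of a factor $\log n$ in gates. The other encoding of Ref. [11] remains faster when $O(N)$ spare qubits are available.

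| Encoding | Sector | Qubits | Gates per excitation |
|---|---|---|---|
| Refs. [3, 9] | fixed $N$ | $n$ | $M^{O(N)}$ |
| Ref. [11], succinct | fixed $N$ | $n+O(N)$ | $O(n)$ |
| Ref. [11], implicit | fixed $N$ | $n+O(\log(M/N))$ | $O(MNn)$ |
| Theorem 2 | fixed $N$ | $n$ | $O(MNn\log n)$ |
| Theorem 2 | fixed $N$ and $S$ | $n$ | $O(MN^2n\log n)$ |

*Table III. In each row, $n$ is the minimum qubit count of the stated sector.*

## III. Discussion

In this work, we have shown that the active-space energies used to rank the tautomers of acetone and Edaravone can be represented exactly with seven qubits and 50 CNOT gates. The layout does not depend on the molecule. We have also shown that the minimum qubit count is compatible with polynomial cost in every spin sector. The Hartree–Fock state is a single basis state, so Theorem 2 supplies all the remaining parts of a spin-adapted coupled cluster VQE, as well as Trotterized time evolution.

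Theorem 1 concerns the global minimum, and it does not guarantee that an optimizer acting on the gate angles will find it. With fixed orbitals, one can instead use the normalized CSF coefficients as parameters and compute the angles from Appendix A. The energy is then a Rayleigh quotient, for which every local minimum is global. A problem of dimension 105 is of course easy classically, and we claim no quantum advantage for it.

We have run no simulations or hardware experiments, and all chemical energies above are quoted from Ref. [2]. Our counts assume arbitrary qubit connectivity, whereas the circuits of Ref. [2] fit on a ring. That work also found a 28-gate circuit that approximates the acetone gap well, so particular molecules may need fewer gates than a universal layout does. Errors due to the active space, basis set and solvent are unaffected by our results.

Finally, the constants in Theorem 2 have not been optimized, and its circuits are suited to devices on which qubits are scarcer than gates. It remains open whether the dependence on $M$ and $N$ can be reduced while keeping zero ancillas, and where between 23 and 59 the optimal count for 105 real amplitudes lies.

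## Appendix A: Preparation of Real Vectors

We construct a circuit that takes the given vector to $|0\cdots0\rangle$, and then invert it. The first lemma extends the multiplexor recursion of Ref. [5] to an arbitrary set of control strings. The second uses the magic basis [18].

**Lemma 1.** *Let $\Omega\subseteq\{0,1\}^m$ be nonempty, and let a Bloch vector $\mathbf v_x$ be given for each $x\in\Omega$. There is a circuit that, for each control string $x\in\Omega$, applies to a target qubit a matrix $V_x\in SU(2)$ rotating $\mathbf v_x$ to $\hat{\mathbf z}$. It consists of $SU(2)$ gates on the target and $|\Omega|-1$ controlled-$iZ$ gates, whose positions depend only on $\Omega$.*

*Proof.* We use induction on $m$. For $m=0$, one rotation suffices. Otherwise let $\Omega_b=\{y:by\in\Omega\}$ for $b=0,1$.

Suppose that $\Omega_0\cap\Omega_1$ is nonempty. For each $y$ in it, choose an axis $\mathbf u_y$ whose half-turn exchanges $\mathbf v_{0y}$ and $\mathbf v_{1y}$. We may take their normalized sum, or any perpendicular axis if the sum vanishes. By induction, $|\Omega_0\cap\Omega_1|-1$ gates controlled by the last $m-1$ qubits rotate every $\mathbf u_y$ to $\hat{\mathbf z}$. A controlled-$iZ$ from the first qubit is a half-turn about $\hat{\mathbf z}$, so it makes the two vectors of each pair equal. This phase uses $|\Omega_0\cap\Omega_1|$ controlled gates. It is skipped if the intersection is empty.

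The current vectors now depend only on $y\in\Omega_0\cup\Omega_1$. By induction, $|\Omega_0\cup\Omega_1|-1$ more controlled gates finish the task. The total is $|\Omega_0|+|\Omega_1|-1=|\Omega|-1$. ∎

Each controlled-$iZ$ equals one CNOT gate up to single-qubit gates.

**Lemma 2.** *Let $m\ge3$ and $2^{m-3}<s\le2^{m-2}$. A fixed layout with $s+1$ CNOT gates takes any real $m$-qubit vector supported on the first $4s$ basis states to a product of $|0\rangle$ and a real $(m-1)$-qubit vector supported on the first $2s$ basis states. For $s\in\{2,3\}$, $s$ CNOT gates suffice.*

*Proof.* Call the two lowest qubits $A$ and $B$, and write the label as $4x+2a+b$ with $0\le x<s$. For fixed $x$, let the four amplitudes be $c_0,\dots,c_3$, and put $z_0=c_0+ic_1$ and $z_1=c_2+ic_3$. Apply

$$
F=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}
$$

to $B$. Then apply $-iY$ to $A$ controlled by $B$, which costs one CNOT gate. The amplitudes, with row index $a$ and column index $b$, become

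$$
Q_x=\frac1{\sqrt2}\begin{pmatrix}z_0&-\bar z_1\\ z_1&\bar z_0\end{pmatrix}.
$$

This is a nonnegative multiple of an $SU(2)$ matrix.

Let $\mathbf v_x$ be the Bloch vector of the first column of $Q_x$, chosen freely if $Q_x=0$. Apply Lemma 1 with target $A$ and $\Omega=\{0,\dots,s-1\}$, at a cost of $s-1$ CNOT gates. The product $V_xQ_x$ is a multiple of an $SU(2)$ matrix and its lower left entry is zero. Hence $V_xQ_x=\mathrm{diag}(\zeta_x,\bar\zeta_x)/\sqrt2$ for some $\zeta_x\in\mathbb C$.

A CNOT from $B$ to $A$ now clears $A$. Applying $F^\dagger$ to $B$ leaves

$$
\sum_{x<s}|x\rangle\big(\mathrm{Re}\,\zeta_x\,|0\rangle_B+\mathrm{Im}\,\zeta_x\,|1\rangle_B\big),
$$

as required. The total is $s+1$ CNOT gates.

For $s\in\{2,3\}$, the set $\Omega_0\cap\Omega_1$ has a single element $y$. Before using Lemma 1, apply $W^{T}\in SU(2)$ to $B$, which replaces every $Q_x$ by $Q_xW$. Choose the first column of $W$ to be an eigenvector of $Q_{0y}^{-1}Q_{1y}$. Then $\mathbf v_{0y}=\mathbf v_{1y}$. If either matrix is zero, the same equality can be imposed directly. The first phase of Lemma 1 is now unnecessary, which saves one gate. ∎

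*Proof of Proposition 1.* Apply Lemma 2 for $m=n,n-1,\dots,3$. The successive values of $s$ are $\lceil D/2^i\rceil$ for $i=2,\dots,n-1$. The last value is 2, so that stage saves one gate. The remaining two-qubit state is cleared with one CNOT gate by its Schmidt decomposition. Summing the costs gives Eq. (4), and a stage with $s=3$ saves one more gate. ∎

## Appendix B: Choice of Active Orbitals

Write $|p^2q^2\rangle$ for a closed-shell determinant. Write $|p^2\,q\,r\rangle$ for the unique singlet CSF in which $p$ is doubly occupied and $q,r$ are singly occupied.

Let $\Phi$ be a closed-shell determinant, $\psi$ a real singlet, and $K$ a compact group of orbital rotations. Choose $U\in K$ to maximize $\langle\Phi|U|\psi\rangle$, as in the maximum-overlap definition of Brueckner orbitals [19]. Stationarity shows that $U\psi$ is orthogonal to $\kappa\Phi$ for every generator $\kappa$ of $K$.

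Take $\kappa=E_{ai}-E_{ia}$, with $i$ doubly occupied and $a$ empty in $\Phi$. Then $\kappa\Phi$ is $\pm\sqrt2$ times the CSF obtained by moving one electron from $i$ to $a$. We apply this observation four times.

| Step | Group $K$ | $\Phi$ | CSFs whose coefficients vanish | Number |
|---|---|---|---|---|
| 1 | $SO(6)$ | $\lvert1^22^2\rangle$ | $\lvert1^2\,2\,a\rangle$ and $\lvert2^2\,1\,a\rangle$, $a=3,\dots,6$ | 8 |
| 2 | $SO(2)_{12}\times SO(4)_{3456}$ | $\lvert2^23^2\rangle$ | $\lvert3^2\,1\,2\rangle$ and $\lvert2^2\,3\,a\rangle$, $a=4,5,6$ | 4 |
| 3 | $SO(3)_{456}$ | $\lvert2^24^2\rangle$ | $\lvert2^2\,4\,5\rangle$ and $\lvert2^2\,4\,6\rangle$ | 2 |
| 4 | $SO(2)_{56}$ | $\lvert2^25^2\rangle$ | $\lvert2^2\,5\,6\rangle$ | 1 |

The span of the CSFs in each row is invariant under the groups in all later rows. Later steps therefore preserve the earlier zeros. The 15 CSFs are distinct, which proves Proposition 2. ∎

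## Appendix C: Operations on Intervals of Labels

We identify the basis states with the integers $0,\dots,2^n-1$ and use two published circuits.

- A constant can be added modulo $2^m$ to an $m$-qubit register with $O(m\log m)$ gates and one borrowed qubit. The borrowed qubit may be in any state and is restored [20].
- A NOT gate with $m-1$ controls can be implemented exactly on $m$ qubits with $O(m)$ gates [21].

Together they give an adder that needs no additional qubit. To add $2c'+c_0$ with $c_0\in\{0,1\}$, first add $c'$ to the upper $m-1$ qubits, borrowing the lowest one. If $c_0=1$, flip the top qubit when all the others are 1, and then increment the lower $m-1$ qubits, borrowing the top one. Controlling this circuit by one qubit changes its size by a constant factor [22].

**Lemma 3.** *Each of the following interval operations has an exact $n$-qubit circuit with $O(n\log n)$ gates that fixes all other basis states.*

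- *(a) Multiply all states of an interval by $e^{i\varphi}$.*
- *(b) Given disjoint intervals $[s,s+\ell)$ and $[s',s'+\ell)$, apply the same $g\in U(2)$ to every pair $(s+i,s'+i)$.*
- *(c) Reverse the order of an interval.*
- *(d) Transpose an interval of length $2^{\lambda+\rho}$, that is, send $s+a2^\rho+b$ to $s+b2^\lambda+a$ for $0\le a<2^\lambda$ and $0\le b<2^\rho$.*

*Proof.* (a) After a cyclic shift the interval is $[0,\ell)$. Let $T_c$ add $c$ modulo $2^n$, and let $\Lambda|x\rangle=e^{i\varphi x/2^n}|x\rangle$. The gate $\Lambda$ is a product of single-qubit phases. The quantity

$$
\big((x-\ell)\bmod 2^n\big)-x+\ell
$$

equals $2^n$ for $x<\ell$ and is zero otherwise. The required gate is therefore $e^{i\varphi\ell/2^n}\Lambda^\dagger T_\ell\Lambda T_{-\ell}$.

(b) View the labels as a circle. One of the two gaps between the intervals has length at most $2^{n-1}-\ell$. Shift so that the interval following this gap starts at $2^{n-1}$. The other interval then lies in the lower half. An addition on the lower $n-1$ qubits, controlled on the top qubit being 0, moves it to $[0,\ell)$. The pairs are now $(|0\rangle|y\rangle,|1\rangle|y\rangle)$ with $y<\ell$. Diagonalize $g$ by an uncontrolled gate on the top qubit, apply its two eigenvalues by (a), and undo the other steps.

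(c) Let $\ell$ be half the length, rounded down. Apply the construction of (b), with $g=X$, to the first and last $\ell$ labels. Before and after $g$, also apply $y\mapsto\ell-1-y \pmod{2^{n-1}}$, controlled on the top qubit. This map is a bitwise complement followed by an addition.

(d) After a shift, the operation permutes the lowest $\lambda+\rho$ qubits on the condition that the others are zero. Every permutation is a product of two layers of disjoint swaps. A single conditional swap is three multiply controlled NOT gates. A larger layer is split into two nonempty parts. For each part $P$, borrow a qubit $z$ from the other part and run the following sequence twice: apply $P$ controlled by $z$, then flip $z$ if the condition holds. Since $P^2=1$, the net effect is $P$ exactly when the condition holds, and $z$ is restored. This takes $O(n)$ gates besides the shifts. ∎

**Lemma 4.** *Any $r$ disjoint intervals can be translated to any $r$ disjoint destinations by a permutation of the labels made of $O(r)$ interval operations.*

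*Proof.* Map the complement of the sources to the complement of the destinations in increasing order. The resulting permutation is a translation on each of at most $3r+1$ intervals. Put these intervals in place from left to right. One reversal brings the next interval to the front of the unsorted part, and a second corrects its orientation if necessary. ∎

## Appendix D: Circuits on the Minimum Register

### 1. Gates on paths

Consider a directed graph with levels $0,\dots,M$ and edges between consecutive levels. Assume that:

- the first and last levels have one node each, and every node lies on a path between them;
- each level has at most $w$ nodes;
- each node has at most four incoming and four outgoing edges.

Order the outgoing edges at each node. Label the $D$ complete paths $0,\dots,D-1$ in lexicographic order, and put $n=\lceil\log_2D\rceil$. Let $R_v$ be the number of suffixes from node $v$ to the end. The paths extending a prefix that ends at $v$ occupy an interval of length $R_v$, ordered by the lexical rank of the suffix.

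A *$k$-step gate at level $j$* has the form

$$
G_j|\alpha\sigma\beta\rangle=\sum_{\sigma'}g^{uv}_{\sigma'\sigma}\,|\alpha\sigma'\beta\rangle. \tag{D1}
$$

Here $\alpha$ is a prefix of length $j$ ending at $u$. The segments $\sigma,\sigma'$ lead from $u$ to a node $v$ at level $j+k$, and $\beta$ is a suffix from $v$. Each matrix $g^{uv}$ is unitary and has size at most $4^k$.

The gate is *special* if all $\det g^{uv}=1$. A *staircase* is a product $G_{M-k}\cdots G_1G_0$, in which factors may be the identity. By Givens elimination, each $g^{uv}$ is a product of $O(1)$ two-level $SU(2)$ matrices and a phase on one segment. For a special gate the phase is absent.

**Proposition 3.** *For fixed $k$, a staircase with $m$ non-special gates can be implemented on $n$ qubits by $O((M+mn)w)$ interval operations. The circuit fixes all labels $x\ge D$.*

*Proof.* For $n\le2$ the claim is immediate, so let $n\ge3$.

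**Step 1: Heavy and light prefixes.** Call a prefix *heavy* if more than $2^{n-3}$ paths extend it, and *light* otherwise. The empty prefix is heavy, complete paths are light, and extensions of light prefixes are light. At most seven prefixes of each length are heavy.

The gate $G_j$ preserves the prefix of length $j$. Hence $G_j=G_j^{\rm L}G_j^{\rm H}$, where the two factors act only on paths for which this prefix is light or heavy, respectively. For $i<j$, no path has both a light prefix of length $i$ and a heavy prefix of length $j$. Thus $G_i^{\rm L}$ commutes with $G_j^{\rm H}$, and the staircase equals

$$
\big(G^{\rm L}_{M-k}\cdots G_0^{\rm L}\big)\big(G^{\rm H}_{M-k}\cdots G_0^{\rm H}\big).
$$

For a heavy prefix $\alpha$ and a fixed node $v$, the paths extending the different $\alpha\sigma$ form intervals of equal length $R_v$. Each $G_j^{\rm H}$ therefore takes $O(1)$ operations of types (a) and (b).

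**Step 2: Batches.** The *seed* of a path is its shortest light prefix. There are at most 28 seeds of each length. Collect seeds into a batch until they account for more than $2^{n-3}$ paths, and then start a new batch. This gives at most eight batches, each with at most $2^{n-2}$ paths.

The gate $G_j^{\rm L}$ acts only on paths whose seed has length at most $j$, and it leaves that seed unchanged. We may therefore implement the light staircase on one batch at a time, provided that all other labels are fixed. Choose one batch.

**Step 3: Boxes.** Consider all paths formed from one of $L$ given prefixes followed by one of $R$ given suffixes. Number the prefixes $a=0,\dots,L-1$ and the suffixes $b=0,\dots,R-1$. Put $\lambda=\lceil\log_2L\rceil$ and $\rho=\lceil\log_2R\rceil$.

A *box* for this set is an interval of length $2^{\lambda+\rho}<4LR$ in which path $(a,b)$ sits at offset $a2^\rho+b$. We call $a$ the row and $b$ the column. The other positions of the box are padding. They hold arbitrary other basis states, which we do not track.

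Every arrangement below partitions the batch into boxes and unpadded intervals. Their total length is at most $4\cdot2^{n-2}=2^n$, so they can always be given disjoint positions in the register.

**Step 4: Moving through the levels.** Let $\mathcal P_v$ be the set of prefixes that end at $v$ and begin with a seed of the batch. *Arrangement $j$* consists of the following.

- For each node $v$ at level $j$ with $\mathcal P_v\ne\emptyset$, one box holds $\mathcal P_v$ followed by all suffixes from $v$. Its columns are in lexical order.
- One waiting interval holds the batch's paths whose seeds are longer than $j$. It is the concatenation of the seeds' intervals, in order of increasing seed length.

Arrangement 0 has only the waiting interval. By Lemma 4, it is reached from the lexical labeling with $O(M)$ operations.

In arrangement $j$ we can *cut* all boxes according to their next $k'$ edges, where $k'=1$ or $k'=k$. First transpose each box. The columns that begin with a given segment $\sigma$ are consecutive, so they now form an interval. By Lemma 4, move all these intervals to the starts of new boxes, and carry the waiting interval along. Finally transpose the new boxes back. This takes $O(w)$ operations. It produces one box for each segment $\sigma$ from $u$ to $v$, with $|\mathcal P_u|$ rows and $R_v$ columns.

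To reach arrangement $j+1$, cut with $k'=1$. The set $\mathcal P_v$ is the disjoint union of the sets $\mathcal P_u$ extended by the edges $u\to v$, together with the batch's seeds of length $j+1$ that end at $v$. All the corresponding boxes have the same padded row length, and the used rows of each form an interval. Each new seed supplies one more row from the waiting interval. A single use of Lemma 4 stacks these rows into the new boxes and moves the rest of the waiting interval. Again $O(w)$ operations suffice.

**Step 5: Applying a gate without touching the padding.** In arrangement $j$, cut with $k'=k$. Two segments $\sigma,\sigma'$ from $u$ to $v$ give boxes of the same shape $L\times R$. The paths $\alpha\sigma\beta$ and $\alpha\sigma'\beta$ have the same offset in these boxes.

Write a two-level factor of $g^{uv}$ as $g=h\,\mathrm{diag}(e^{i\varphi},e^{-i\varphi})\,h^\dagger$. Then

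$$
g=g_1g_2g_1^\dagger g_2^\dagger,\qquad
g_1=h\,\mathrm{diag}(e^{i\varphi/2},e^{-i\varphi/2})\,h^\dagger,\qquad
g_2=hXh^\dagger .
$$

Apply $g_1$ and its inverse between the two boxes at the offsets with $a<L$, which form an interval. Apply $g_2$ and its inverse at the offsets with $b<R$, which form an interval after both boxes are transposed. The commutator equals $g$ where both conditions hold, and it is the identity everywhere else. This takes $O(1)$ operations.

A non-special gate also requires a phase on the used positions of a box. Split the $L$ used rows into at most $n+1$ consecutive strips whose heights are powers of two. Transposing a strip turns its used positions into an interval. Apply the phase to that interval and transpose back. This takes $O(n)$ operations per box.

**Step 6: Assembly.** Let $P_j$ be the permutation from the lexical labeling to the cut arrangement at level $j$, and let $\Gamma_j$ be the operation of Step 5. Then $P_j^{-1}\Gamma_jP_j$ acts as $G_j^{\rm L}$ on the batch and as the identity on every other basis state.

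In the product over increasing $j$, the permutation $P_{j+1}P_j^{-1}$ undoes one cut, advances one level and makes the next cut. It costs $O(w)$ operations. The first and last permutations cost $O(Mw)$ operations. The gates $\Gamma_j$ cost $O(w)$ each when special and $O(nw)$ otherwise. Adding the at most eight batches and the heavy gates proves the bound. ∎

All interval endpoints are computed from $R_v$ and $|\mathcal P_v|$ by arithmetic on $O(n)$-bit integers. The circuit can therefore be constructed in polynomial time.

### 2. Proof of Theorem 2

**The graph.** Order the spin-orbitals orbital by orbital. The Fock space is then a tensor product of $M$ four-dimensional spaces, each containing two singlets and one doublet. CSFs are formed by coupling these spaces one at a time with real Clebsch–Gordan coefficients [15, 16].

A node at level $j$ records the electron number $N_j$ and the spin $S_j$ of the first $j$ orbitals. The four steps change this pair by $(0,0)$, $(1,\pm\frac12)$ or $(2,0)$. We keep the nodes that lie on paths from $(0,0)$ to $(N,S)$. Since $0\le2S_j\le N_j\le N$, each level has at most $(N+1)^2$ nodes.

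**Gates on adjacent orbitals.** A spin-free gate on orbitals $j+1,\dots,j+k$ is even in the fermion operators, so it acts only on those tensor factors. A prefix $\alpha$ ending at $u$ labels a spin multiplet of the first $j$ orbitals. The product of this multiplet with the next $k$ factors decomposes into multiplets labeled by the segments $\sigma$.

The gate commutes with spin and particle number. By Schur's lemma, it mixes only segments with the same end node $v$, through a matrix that does not depend on the magnetic quantum number. The later couplings $\beta$ are thus unaffected. The matrix depends on $\alpha$ only through $u$, because the coupling coefficients do. The gate therefore has the form (D1).

In particular, the Givens rotation $\exp[\theta(E_{p,p+1}-E_{p+1,p})]$ is a two-step gate. Its generator is real and antisymmetric, so the gate is special.

**Statement 2.** Rotations in the planes $(1,2),(2,3),\dots,(M-1,M)$, applied in this order, can send any real unit vector to the last coordinate vector. By induction, every element of $SO(M)$ is a product of at most $M-1$ staircases of Givens rotations, as in the constructions of Ref. [23]. Proposition 3 and Lemma 3 give $O(M^2wn\log n)$ gates.

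**Statement 1.** A staircase of Givens rotations by $\pi/2$ moves an orbital to any later position and shifts the intervening orbitals down by one, up to signs. Hence a product $U$ of $k-1$ special staircases makes any $k$ orbitals adjacent.

For a spin-free gate $G$ on these orbitals, write $G=U^\dagger(UGU^\dagger)U$. The middle factor is a single $k$-step gate. The total cost is $O((M+n)w)$ interval operations. Since $n\le2M$, this is $O(Mwn\log n)$ gates.

**Statement 3.** We use the basis rotation grouping of Ref. [24]. The integrals $(pq|rs)$ define a symmetric form on the space of real symmetric $M\times M$ matrices. Diagonalizing it gives

$$
H=h_0+\sum_{pq}t_{pq}E_{pq}+\frac12\sum_{\mu=1}^{M(M+1)/2}\nu_\mu\Big(\sum_{pq}K^\mu_{pq}E_{pq}\Big)^2,
$$

with real symmetric matrices $K^\mu$. Each of $t$ and $K^\mu$ is diagonalized by an element of $SO(M)$. After that orbital rotation, the corresponding term is a function of the occupations $E_{pp}$.

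These occupations are diagonal in the CSF basis. They are recovered from the measured label by walking through the graph and comparing with the numbers $R_v$. Their distribution is the same as in the Jordan–Wigner encoding, so the number of shots is also the same as for this grouping in that encoding.

**Spinless fermions.** Let a node record only $N_j$, and let each step add zero or one particle. Then each level has at most $N+1$ nodes. A number-conserving gate on adjacent modes has the form (D1), and Givens rotations are again special. The proofs of statements 1 and 2 apply unchanged. ∎
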